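# A short proof that the regular polygon minimizes logarithmic capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solynin and Zalgaller proved that the regular $n$-gon is the unique minimizer of logarithmic capacity among $n$-gons of given area. We give a short proof that includes nonconvex polygons and the case of equality. It needs no proportional covering or partition of the polygon. A dimension count turns the exterior problem into an interior one, and the interior problem is solved by drawing rays from a single point.

## 1. Introduction

A *polygon* $P$ is a bounded Jordan domain whose boundary consists of finitely many segments. It need not be convex. We write $|P|$ for its area and $\operatorname{cap}P$ for the logarithmic capacity of its closure.

**Theorem** (Solynin–Zalgaller [SZ]). *If $P$ has at most $n$ sides, $n\ge3$, then*

$$
\frac{(\operatorname{cap}P)^2}{|P|}\ \ge\ \frac{n\tan(\pi/n)\,\Gamma(1+1/n)^2}{\pi\,2^{4/n}\,\Gamma(1/2+1/n)^2},
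$$

*with equality if and only if $P$ is a regular $n$-gon.*

The right side equals $Z(1/n)/\pi$, where, for $0<a<1/2$,

$$
Z(a)=\frac{\tan(\pi a)\,\Gamma(1+a)^2}{a\,16^{a}\,\Gamma(1/2+a)^2}
=\frac{\Gamma(1-2a)\,\Gamma(1+a)^2}{\Gamma(1+2a)\,\Gamma(1-a)^2}. \tag{1}
$$

The two expressions agree by the duplication and reflection formulas.

### Previous work

Pólya and Szegő [PS] conjectured the theorem and proved it for $n=3,4$. Solynin [S] solved the corresponding interior problem: the regular $n$-gon maximizes the conformal radius at given area.

The proof in [SZ] covers $P$ by triangles whose areas are proportional to their apex angles. It then estimates the reduced moduli of the associated infinite sectors. Constructing the covering takes roughly half of that paper and involves a continuation argument through 26 singular configurations.

Related partitions appear in the recent proofs of the polygonal Saint-Venant and Faber–Krahn inequalities by Wang [W1], by Bogosel, Bucur and Fragalà [BBF], and by Li [L]. In particular, [BBF, §§3–4] gives a much shorter construction of a proportional partition. It minimizes an auxiliary convex function to partition the convex hull, and then refines the cells at the remaining vertices. Combining that construction with the analytic part of [SZ] is the simplest route to the theorem that I know from the literature.

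### What is new

The proof below removes the proportional construction altogether. In its place we solve one system of linear equations, in the same way for convex and nonconvex polygons.

Let $\mathbb D$ be the unit disc and $\mathbb T$ the unit circle. Call $h$ an *$m$-sided map* if:

- $h$ is holomorphic in $\mathbb D$ and continuous on $\overline{\mathbb D}$;
- there are points $z_1,\dots,z_m$ in counterclockwise order on $\mathbb T$ such that $h$ maps each arc $I_k=(z_k,z_{k+1})$ into a straight line $L_k$.

Indices are taken modulo $m$. We do not require $h$ to be injective. Put $D(h)=\iint_{\mathbb D}|h'|^2$.

**Proposition 1.** *Let $P$ be a polygon with vertices $w_1,\dots,w_m$ in counterclockwise order, none of angle $\pi$, and with $\operatorname{cap}P=1$. There is an $m$-sided map $h$ such that*

$$
|P|\le D(h)=\pi\operatorname{Re}h'(0).
$$

*If $|P|=D(h)$, then $h(z_k)-w_k$ is independent of $k$.*

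**Proposition 2.** *Let $h$ be an $m$-sided map with $3\le m\le n$ and $h'(0)\ne0$. Then*

$$
D(h)\ge\pi Z(1/n)\,|h'(0)|^2 .
$$

*If equality holds, then $h(\overline{\mathbb D})$ is a closed regular $n$-gon and every $L_k$ contains one of its sides.*

Together these give $|P|\le D(h)\le\pi/Z(1/n)$, which is the required inequality.

Proposition 1 is the main new step. Proposition 2 extends Solynin's interior theorem to maps that need not be injective. Step 1 of its proof supplies this extension, and Steps 2–4 follow Solynin's method. The triangle computation and the series for $\log Z$ used there also appear in [W2, §23] and [L, (3.1)].

No result of these papers is assumed. We use classical function theory, including the Schwarz–Christoffel formulas [DT] and Carathéodory's theorem that a conformal map between Jordan domains extends to a homeomorphism of their closures.

## 2. Proof of Proposition 1

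Let $e_k=w_{k+1}-w_k$, and let $\pi(1-\mu_k)$ be the interior angle at $w_k$, so that $0<|\mu_k|<1$. Let $d$ be the number of indices with $\mu_k>0$.

Since $\operatorname{cap}P=1$, there is a conformal map $f(z)=z+b_0+b_1/z+\cdots$ of $\{|z|>1\}$ onto the exterior of $P$. The exterior Schwarz–Christoffel formula says that

$$
f'(z)=\prod_{k=1}^m(1-z_k/z)^{\mu_k},\qquad z_k\in\mathbb T,\quad f(z_k)=w_k . \tag{2}
$$

These points $z_k$ define the arcs $I_k$.

**The area form.** Let $V$ be the real vector space of absolutely continuous functions $u:\mathbb T\to\mathbb C$ such that $du/d\theta\in\mathbb Re_k$ almost everywhere on $I_k$, for every $k$. Thus $f\in V$. The side vectors

$$
\sigma_k(u)=u(z_{k+1})-u(z_k)
$$

define a linear map $\sigma$ from $V$ to

$$
S=\Big\{(s_1,\dots,s_m):\ s_k\in\mathbb Re_k,\ \sum s_k=0\Big\}.
$$

The $e_k$ span the plane, so $\dim S=m-2$.

For $u,v\in V$ with Fourier coefficients $\hat u_j,\hat v_j$, put

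$$
A(u,v)=\frac12\operatorname{Im}\int_{\mathbb T}\bar u\,dv
=\pi\sum_{j\in\mathbb Z}j\operatorname{Re}\big(\overline{\hat u_j}\,\hat v_j\big). \tag{3}
$$

Termwise integration is allowed because the Fourier series of $u$ converges uniformly. The form $A$ is symmetric, and $A(f,f)=|P|$ by Green's formula.

The function $\operatorname{Im}(\bar ue_k)$ is constant on $I_k$, so

$$
A(u,v)=\frac12\sum_k\operatorname{Im}\big(\overline{u(z_k)}\,\sigma_k(v)\big).
$$

By this formula and symmetry,

$$
A(u,v)\ \text{ depends only on }\sigma(u)\text{ and }\sigma(v). \tag{4}
$$

**Two subspaces of $V$.** The functions $i(z+z_k)/(z-z_k)$ are real on $\mathbb T\setminus\{z_k\}$. Let $R_+$ be the real span of the constant $1$ and those of these functions with $\mu_k>0$. Define $R_-$ in the same way, using $\mu_k<0$. Then $\dim R_+=d+1$ and $\dim R_-=m-d+1$. Set

$$
X=\big\{u\text{ holomorphic in }|z|>1:\ u(\infty)=0,\ \ u'=rf'\text{ for some }r\in R_+\big\},
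$$

$$
Y=\Big\{h\text{ holomorphic in }\mathbb D:\ h(0)=0,\ \ h'=r\prod_k(1-z/z_k)^{-\mu_k}\text{ for some }r\in R_-\Big\}.
$$

A function $r\in R_+$ gives an element of $X$ exactly when $r=O(z^{-2})$ at infinity. This imposes four real linear conditions. Every $r\in R_-$ gives an element of $Y$. Hence

$$
\dim X+\dim Y\ \ge\ (d-3)+(m-d+1)=\dim S. \tag{5}
$$

Near $z_k$, the derivatives $u'$ and $h'$ are $O(|z-z_k|^{p})$, where $p$ is either $-|\mu_k|$ or $|\mu_k|-1$. In both cases $p>-1$. Elsewhere on $\mathbb T$ they are analytic. So $u$ and $h$ extend continuously to $\mathbb T$, with absolutely continuous boundary values.

On each arc $I_k$, the function $r$ is real, and the product in the definition of $Y$ equals $1/\overline{f'}=f'/|f'|^2$. Thus $u'$ and $h'$ are real multiples of $f'$ there. Consequently $X,Y\subset V$, and every $h\in Y$ is an $m$-sided map.

**The dimension count.** Elements of $X$ have only negative Fourier frequencies, and elements of $Y$ have only positive ones. By (3), $A$ is negative definite on $X$, and

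$$
A(u,h)=0,\qquad A(h,h)=D(h)\qquad(u\in X,\ h\in Y).
$$

Suppose that $\sigma(u+h)=0$. Then (4) gives $A(h,h)=A(u+h,h)=0$ and $A(u,u)=A(u+h,u)=0$, so $u=h=0$. Thus $\sigma:X\oplus Y\to S$ is injective. By (5) it is onto.

Choose $u\in X$ and $h\in Y$ with $\sigma(u+h)=\sigma(f)$. By (4) and (3),

$$
|P|=A(u+h,u+h)=A(u,u)+D(h)\le D(h),
$$

$$
D(h)=A(u+h,h)=A(f,h)=\pi\operatorname{Re}h'(0).
$$

If $|P|=D(h)$, then $u=0$, so $\sigma(h)=\sigma(f)$. This says that $h(z_k)-w_k$ is independent of $k$. ∎

*Remark.* If $P$ is convex, $Y$ is spanned by the interior Schwarz–Christoffel map with the same prevertices and angles as $f$. Proposition 1 then amounts to Minkowski's mixed-area inequality for $P$ and the image of this map. The area form on polygons with prescribed side directions is classical; see [BG].

## 3. Proof of Proposition 2

Normalize so that $h(0)=0$ and $h'(0)=1$. Let $g$ be the local inverse of $h$ with $g(0)=0$.

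### Step 1. A fan of at most $m$ triangles

*Claim. There are disjoint open triangles $T_k$, at most one for each $k$, with the following properties.*

- *$T_k$ has apex $0$, base in $L_k$, and apex angle $2\pi a_k$, where $\sum a_k=1$.*
- *$g$ continues to a holomorphic map $g_k:T_k\to\mathbb D$ with $h\circ g_k=\mathrm{id}$, and $|g_k|\to1$ at every interior point of the base.*

If $h$ is a conformal map onto a convex polygon, one just joins $0$ to the vertices. In general we lift rays.

Call an open ray from $0$ *good* if it contains no critical value of $h$ and no point $h(z_k)$, and is parallel to no $L_k$. All but countably many rays are good.

Continue $g$ along a good ray as far as possible with values in $\mathbb D$. Since $h$ is bounded, the continuation stops at a finite point $w$. The lifted path has no cluster point in $\mathbb D$ as we approach $w$, because $h$ would be locally invertible at such a point and we could continue further. Its cluster set is therefore a connected subset of $\mathbb T$ on which $h=w$. By the reflection principle, $h$ is not constant on any arc. So the lift ends at a single point, which lies in exactly one open arc $I_k$.

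We say that this ray has *type $k$*. It meets $L_k$ transversally at $w\neq0$, so $0\notin L_k$.

Take two rays of type $k$. Together with $L_k$ they bound an open triangle $T$. Their lifts meet only at $0$, and together with a subarc of $I_k$ they bound a Jordan domain $U\subset\mathbb D$. The curve $h(\partial U)$ goes out along one ray, moves within $L_k$, and returns along the other ray. Its winding number is thus $\pm1$ about points of $T$, and $0$ about points outside $\overline T\cup L_k$.

By the argument principle and the open mapping theorem, $h$ maps $U$ conformally onto $T$. By Carathéodory's theorem it maps $\overline U$ homeomorphically onto $\overline T$. The inverse agrees with $g$ near $0$ and sends the base of $T$ into $I_k$. In particular, every good ray that passes through $T$ has type $k$.

Let $T_k$ be the union of all such triangles $T$, omitting $k$ if there are fewer than two rays of type $k$. Since $h$ is bounded, $T_k$ is a triangle. The inverse maps agree on overlaps by the identity theorem, and they define $g_k$. Each good ray has exactly one type, so the $T_k$ are disjoint and their apex angles add up to $2\pi$. This proves the claim.

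The sets $U_k=g_k(T_k)$ are disjoint, because their images under $h$ are. Hence

$$
D(h)\ge\sum_k\iint_{U_k}|h'|^2=\sum_k|T_k|. \tag{6}
$$

### Step 2. The area of one triangle

Let $T$ be a triangle with apex $0$, apex angle $2\pi a$, and base angles $\pi\beta,\pi\beta'$ in counterclockwise order. Thus $\beta+\beta'=1-2a$. For a suitable constant $C$, the Schwarz–Christoffel integral

$$
\varphi(w)=C\int_0^w t^{2a-1}(1-t)^{\beta-1}\,dt
$$

maps the upper half-plane onto $T$, and $(1,\infty)$ onto the open base. Integrating over $(0,1)$ and $(-\infty,0)$ shows that the two sides at the apex have lengths $|C|\,\mathrm B(2a,\beta)$ and $|C|\,\mathrm B(2a,\beta')$, where $\mathrm B$ is Euler's beta function.

The map $\psi(\xi)=\varphi\big(4\xi/(1+\xi)^2\big)$ sends the upper half-disc conformally onto $T$, and the semicircle onto the base. As $\xi\to0$,

$$
|\psi(\xi)|\sim\rho\,|\xi|^{2a},\qquad\text{where }\ \rho=\frac{16^a|C|}{2a}.
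$$

The Cauchy–Schwarz inequality in Euler's integral gives

$$
\mathrm B(2a,\beta)\,\mathrm B(2a,\beta')\ge \mathrm B(2a,\tfrac12-a)^2,
$$

with equality only if $\beta=\beta'$. By duplication and reflection,

$$
2a\,\mathrm B(2a,\tfrac12-a)=\frac{4^a\sqrt\pi\;\Gamma(1+a)}{\cos(\pi a)\,\Gamma(1/2+a)} .
$$

Therefore

$$
|T|\ \ge\ \tfrac12\sin(2\pi a)\,|C|^2\,\mathrm B(2a,\tfrac12-a)^2=\pi a\,Z(a)\,\rho^2, \tag{7}
$$

with equality only if the two base angles are equal. Write $\psi_k$ and $\rho_k$ for the map and the constant belonging to $T_k$.

### Step 3. A length–area estimate

We show that

$$
\sum_k a_k\log\rho_k\ge0. \tag{8}
$$

For large $t$, let $v(z)=\min\{t,\log(1/|z|)\}$. Then $\iint_{\mathbb D}|\nabla v|^2=2\pi t$.

The function $v_k=v\circ g_k\circ\psi_k$ on the upper half-disc tends to $0$ at the open semicircle. Since $g_k(w)\sim w$ as $w\to0$, we have $v_k=t$ for $|\xi|\le e^{-\ell}$, with

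$$
\ell=\frac{t+\log\rho_k+o(1)}{2a_k}\qquad(t\to\infty).
$$

On each radius of the half-disc, the Cauchy–Schwarz inequality gives

$$
t^2\le\Big(\int_{e^{-\ell}}^1|\nabla v_k|\,dr\Big)^2\le\ell\int_0^1|\nabla v_k|^2\,r\,dr .
$$

Integrate over the angle and use the conformal invariance of the Dirichlet integral:

$$
\iint_{U_k}|\nabla v|^2\ \ge\ \frac{\pi t^2}{\ell}=2\pi a_k\,(t-\log\rho_k)+o(1).
$$

The $U_k$ are disjoint and $\sum a_k=1$. Summing therefore gives

$$
2\pi t\ge2\pi t-2\pi\sum_k a_k\log\rho_k+o(1),
$$

which proves (8).

### Step 4. Summation

By (6), (7), the weighted arithmetic–geometric mean inequality, and (8),

$$
\frac{D(h)}{\pi}\ \ge\ \sum_k a_kZ(a_k)\rho_k^2\ \ge\ \prod_k\big(Z(a_k)\rho_k^2\big)^{a_k}\ \ge\ \exp\sum_k a_k\log Z(a_k). \tag{9}
$$

Insert the series $\log\Gamma(1-x)=\gamma x+\sum_{j\ge2}\zeta(j)x^j/j$, valid for $|x|<1$, into the second expression in (1). This gives

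$$
\log Z(a)=2\sum_{j=3,5,7,\dots}\frac{(2^j-2)\,\zeta(j)}{j}\,a^j .
$$

All the coefficients are positive. So $a\log Z(a)$, extended by $0$ at $a=0$, is strictly convex on $[0,1/2)$. Pad the list of the $a_k$ with zeros to length $n$. Jensen's inequality gives

$$
\sum_k a_k\log Z(a_k)\ge\log Z(1/n). \tag{10}
$$

Together, (9) and (10) prove the inequality in Proposition 2.

Suppose that equality holds. By (10), there are exactly $n$ triangles, so $m=n$, and each has apex angle $2\pi/n$. By (9), the $\rho_k$ are equal. By (7), the triangles are then isosceles and congruent. They therefore fit together around $0$ to form a regular $n$-gon $Q$, and each $L_k$ contains a side of $Q$. Finally, equality in (6) shows that $\bigcup U_k$ is dense in $\mathbb D$. Hence $h(\overline{\mathbb D})=\overline Q$. ∎

## 4. Proof of the theorem

Discard any vertices of angle $\pi$, and scale $P$ so that $\operatorname{cap}P=1$. Take $h$ from Proposition 1. Then

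$$
0<|P|\le D(h)\le\pi|h'(0)|,
$$

so Proposition 2 applies and gives

$$
D(h)\ \ge\ \pi Z(1/n)\,|h'(0)|^2\ \ge\ \frac{Z(1/n)}{\pi}\,D(h)^2 .
$$

Thus $|P|\le D(h)\le\pi/Z(1/n)$, as required.

If $|P|=\pi/Z(1/n)$, then equality holds in both propositions. After translating $P$ we have $w_k=h(z_k)$ for all $k$, and $h(\overline{\mathbb D})=\overline Q$ for a regular $n$-gon $Q$. Both $w_k$ and $w_{k+1}$ lie in $L_k\cap\overline Q$, which is a side of $Q$. Hence $\partial P\subset\partial Q$. Both are Jordan curves, so $P=Q$.

Conversely, let $P$ be a regular $n$-gon of capacity $1$, and put $a=1/n$. By symmetry the points $z_k$ in (2) are equally spaced, so after a rotation $f'(z)=(1-z^{-n})^{2a}$. The perimeter of $P$ is

$$
\Lambda=\int_0^{2\pi}\big|2\sin(n\theta/2)\big|^{2a}\,d\theta=\frac{2\sqrt\pi\;4^a\,\Gamma(1/2+a)}{\Gamma(1+a)} .
$$

By (1),

$$
|P|=\frac{\Lambda^2}{4n\tan(\pi/n)}=\frac{\pi}{Z(1/n)} .
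$$

So the regular $n$-gon gives equality. ∎

## References

[BBF] B. Bogosel, D. Bucur and I. Fragalà, *Proof of the polygonal Saint-Venant inequality conjectured by Pólya–Szegö*, arXiv:2611.24573 (2026).

[BG] C. Bavard and É. Ghys, *Polygones du plan et polyèdres hyperboliques*, Geom. Dedicata 43 (1992), 207–224.

[DT] T. A. Driscoll and L. N. Trefethen, *Schwarz–Christoffel Mapping*, Cambridge University Press, 2002.

[L] Y. Li, *A proof of the polygonal Faber–Krahn inequality*, arXiv:2611.27968 (2026).

[PS] G. Pólya and G. Szegő, *Isoperimetric Inequalities in Mathematical Physics*, Princeton University Press, 1951.

[S] A. Yu. Solynin, *Solution of an isoperimetric problem of Pólya–Szegő* (Russian), Zap. Nauchn. Sem. LOMI 168 (1988), 140–153.

[SZ] A. Yu. Solynin and V. A. Zalgaller, *An isoperimetric inequality for logarithmic capacity of polygons*, Ann. of Math. 159 (2004), 277–303; arXiv:math/0510127.

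[W1] H. Wang, *The Pólya–Szegő inequalities for polygons*, arXiv:2611.22305 (2026).

[W2] H. Wang, *Quantitative stability for the polygonal Szegő–Weinberger inequality*, arXiv:2611.40461 (2026).
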